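\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Op{Op_h^{weyl}}
\newcommand\Ur{U_h^{red}}
\newcommand\fin{\hfill$\Box$}

\title{The Weyl symbol of the unitary group in QED.\\ Convergent expansions and sharp growth in time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Amour, Lascar and Nourrigat proved that the reduced propagator of $N$ fixed spins coupled to the quantized radiation field is a Weyl pseudodifferential operator, whose symbol has an asymptotic expansion in $h$ on bounded time intervals. We show that this expansion converges for every $h$ and every time $t$, in an optimal class of symbols and in operator norm. We then determine the size of the symbol at all times: its supremum is $\exp(\gamma ht+O(h+h^2t))$, with an explicit $\gamma>0$ depending only on $N$ and on the ultraviolet cutoff. We also expand the generator of the symbol uniformly in time, and we sharpen the known bound on transition amplitudes between coherent states.
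\end{abstract}

\tableofcontents
\parindent=0pt
\parskip 8pt

\section{Introduction.}\label{s1}

This article deals with the long time semiclassical behavior of $N$ spins $1/2$, fixed at points $a_1,\dots,a_N$ of $\R^3$, subject to a constant magnetic field $\beta$ and coupled to photons through a cutoff $\chi\in{\cal S}(\R)$. The Hamiltonian $H(h)=H_0+hH_{int}$ is recalled in Section \ref{s3}, and the phase space of the field is a real Hilbert space $H^2$. We study the reduced propagator
\be\label{1.1}\Ur(t)=e^{i\frac thH_0}e^{-i\frac thH(h)}.\ee
We take $t\geq0$, since $\Ur(-t)=e^{-i\frac thH_0}\Ur(t)^\star e^{i\frac thH_0}$. We assume that the $a_\lambda$ are distinct and that $\chi\not\equiv0$ on $[0,\infty)$. These two assumptions are used only for lower bounds.

Amour, Lascar and Nourrigat (\cite{ALN}, Theorem 1.1) proved that, when $\chi$ vanishes near $0$, the operator $\Ur(t)$ has a matrix valued symbol $U(t,X,h)$ in the Weyl calculus of \cite{AJN1}. They obtained an asymptotic expansion $U\sim\sum h^jg_j$, where
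\be\label{1.2}\partial_tg_j=-iH^{free}_{int}(t,X)g_j-\tfrac12\{H^{free}_{int}(t,\cdot),g_{j-1}\},\qquad g_j(0,X)=\delta_{j0}I,\qquad g_{-1}=0,\ee
and a holomorphic extension of $U$ bounded by $Me^{Kt|{\rm Im}X|}$. Their constant $M$ (Proposition 5.4 of \cite{ALN}) is at least $1+cht^4$ for $t\geq1$, so it can stay bounded only if $t=O(h^{-1/4})$.

The same authors removed the infrared condition in \cite{ALN2}, using the coordinate free classes of Jager \cite{Jag}. Amour, Jager and Nourrigat \cite{AJN2} gave asymptotic expansions for the Wick symbols of evolved observables, on compact time intervals and in classes which grow with the order of the expansion. For leading order results at fixed time, see \cite{AN} and \cite{CFM}. A convergent Egorov expansion is proved by Malartre \cite{Mal} for quadratic Hamiltonians, which do not include the present model.

Let $V(t,Y)$ be the linear part of the affine symbol $Y\mapsto H^{free}_{int}(t,Y)$, and set
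\be\label{1.3}n_t(Y)=\int_0^t|V(s,Y)|\,ds.\ee
We denote by $S(n_t)$ the class of smooth matrix valued functions on $H^2$ such that $|d^pF(X)(Y_1,\dots,Y_p)|\leq C\prod n_t(Y_l)$, with $C$ independent of $p\geq0$. The best such $C$ is always $\|F\|_\infty=\sup|F|$ (Proposition \ref{p2.2}). Our first result is that the expansion of \cite{ALN} converges.

\begin{theo}\label{t1.1} Let $\chi\in{\cal S}(\R)$. There are constants $\kappa$ and $K$ such that the following holds for all $t\geq0$.

$(i)$ The solutions $g_j(t,\cdot)$ of (\ref{1.2}) belong to $S(n_t)$ and $\|g_j(t,\cdot)\|_\infty\leq(\kappa t)^j/j!$. Hence
$$U(t,\cdot,h)=\sum_{j\geq0}h^jg_j(t,\cdot)$$
is an entire function of $h$ with values in $S(n_t)$.

$(ii)$ For every $h>0$, one has $\Ur(t)=\Op(U(t,\cdot,h))$.

$(iii)$ For every $h>0$ and $m\geq0$, in operator norm,
$$\Big\|\Ur(t)-\sum_{j=0}^mh^j\Op(g_j(t,\cdot))\Big\|\leq\frac{(\kappa ht)^{m+1}}{(m+1)!}\,e^{2\kappa ht}.$$

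$(iv)$ Set $M(h,t)=\|U(t,\cdot,h)\|_\infty$ and $K_t=K\min(t,\sqrt t)$. The symbol has a holomorphic extension ${\cal U}$ to the complexification of $H^2$, and
$$|{\cal U}(t,X+iY,h)|\leq M(h,t)\,e^{n_t(Y)},\qquad n_t(Y)\leq K_t|Y|.$$
\end{theo}

Under the hypothesis of \cite{ALN}, the function $U$ is the symbol constructed there, and $S(n_t)$ is contained in the class $S^{mat}_\infty({\cal B},t\varepsilon(t))$ used there (see Section \ref{s5}). Thus Theorem \ref{t1.1} contains the four assertions of Theorem 1.1 of \cite{ALN}.

The main result identifies the best constant $M(h,t)$ for all times, and shows that the class cannot be reduced. Set
\be\label{1.4}\gamma=\frac N{6\pi}\,\max_{r\geq0}\ r^3|\chi(r)|^2.\ee

\begin{theo}\label{t1.2} $(i)$ There exists $C>0$ such that, for all $h>0$ and $t\geq0$,
\be\label{1.5}\big|\log M(h,t)-\gamma ht\big|\leq C(h+h^2t).\ee
$(ii)$ If $n$ is a continuous seminorm such that $U(t,\cdot,h)\in S(n)$ for all small $h>0$, then $n\geq n_t$. Moreover, there is $c>0$ such that $\sup_{|Y|=1}n_t(Y)\geq c\sqrt t$ for large $t$.
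\end{theo}

In particular, $M(h,\tau/h)\to e^{\gamma\tau}$ as $h\to0$. If $t$ depends on $h$ and $h\to0$, the symbol stays bounded if and only if $ht$ is bounded, and $\|U-g_0\|_\infty\to0$ if and only if $ht\to0$. For fixed small $h$, the symbol grows exponentially in time although the operator is unitary. The constant $\gamma$ depends neither on $\beta$ nor on the positions of the spins.

One can go beyond the time $1/h$ by expanding the generator of the symbol. Define $A_j(t,X)$ by the identity of formal series
\be\label{1.6}\partial_t\sum_{j\geq0}h^jg_j=\Big(\sum_{j\geq0}h^jA_j\Big)\sum_{j\geq0}h^jg_j,\ee
so that $A_0=-iH^{free}_{int}(t,X)$. Let $U^{[m]}$ solve $\partial_tU^{[m]}=(\sum_{j\leq m}h^jA_j)U^{[m]}$ with $U^{[m]}(0)=I$. Let $D$ be the commutator function of the field, defined in (\ref{3.3}).

\begin{theo}\label{t1.3} $(i)$ Let $m\geq1$ and suppose that $D(u)=O(u^{-m-4})$ as $u\to\infty$. Then $A_1,\dots,A_m$ are bounded on $[0,\infty)\times H^2$, and there are $C,h_0>0$ such that
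$$\|U(t,\cdot,h)-U^{[m]}(t,\cdot,h)\|_\infty\leq Ch^{m+1}t\,e^{\gamma ht+Ch^2t},\qquad t\geq0,\quad0<h\leq h_0.$$
$(ii)$ Suppose that $D$ decays exponentially. Then there are $C,h_0>0$ such that $\sup_{t,X}|A_j(t,X)|\leq Ch_0^{-j}$ for all $j\geq1$. For $|h|<h_0$, the matrix $U(t,X,h)$ is invertible and $\partial_tU=(\sum_{j\geq0}h^jA_j)U$ on the whole of $[0,\infty)\times H^2$.
\end{theo}

The hypothesis of $(i)$ always holds for $m=1$. It holds for every $m$ when $k\mapsto|\chi(|k|)|^2$ is smooth on $\R^3$, in particular in the setting of \cite{ALN}. By (\ref{1.5}), the error is then $O(h^{m-1})M(h,t)$ up to times of order $h^{-2}$. The hypothesis of $(ii)$ holds for a Gaussian cutoff, and when $\chi(|k|)$ is the Fourier transform of a real radial function in $C_c^\infty(\R^3)$.

The last result concerns the coherent states $\Psi_{X,h}$. We write $\chi_t$ for the free flow in $H^2$.

\begin{theo}\label{t1.4} For all $h>0$, $t\geq0$, $X,Y\in H^2$ and all unit vectors $a,b\in(\C^2)^{\otimes N}$,
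$$\big|\langle e^{-i\frac thH(h)}(\Psi_{X,h}\otimes a),\Psi_{Y,h}\otimes b\rangle\big|\leq\exp\Big(-\frac1{4h}\big(|\chi_tX-Y|-hK_t\big)_+^2\Big).$$
\end{theo}

With $d=|\chi_tX-Y|$, the right hand side is at most $e^{K_td/2-d^2/4h}$. This improves Theorem 1.2 of \cite{ALN}: the prefactor $M$ disappears, and $t$ is replaced by $\min(t,\sqrt t)$.

Several of our tools come from the theory of open systems. Bounds on Wick expansions by powers of the time multiplied by the squared coupling go back to Davies \cite{Dav}. Wick's theorem for symmetric ordering is discussed by Plimak and Olsen \cite{PO}. The decomposition into irreducible pairings is standard (see \cite{DFP}), and the $A_j$ are ordered cumulants in the sense of van Kampen \cite{vK}. For the accuracy of time local equations for reduced density matrices, see Agerskov and Nathan \cite{AgN}. Estimate (\ref{4.4}) is modelled on a bound of Mascherpa, Smirne, Huelga and Plenio \cite{MSHP}, proved by Liu and Lu \cite{LL}. Their bound concerns averages over a unitary evolution, and the Weyl symbol is not such an average. We replace unitarity by Bernstein's inequality on the space of classical driving fields. The value of $\gamma$ then comes from an optimization over these fields (Proposition \ref{p7.1}). To our knowledge, these two steps and the four theorems are new, apart from the removal of the infrared condition, which is due to \cite{ALN2}.

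Sections \ref{s2} to \ref{s4} set up the calculus, the model and the series. Theorem \ref{t1.1} is proved in Section \ref{s5}. Section \ref{s6} derives a time local equation, from which Theorems \ref{t1.2} and \ref{t1.3} follow in Sections \ref{s7} and \ref{s8}. Theorem \ref{t1.4} is proved in Section \ref{s9}.

{\it Notations.} Hermitian products are antilinear in the second variable. For an operator $A$ in $(\C^2)^{\otimes N}$, $|A|$ is the operator norm and ${\rm Re}A=(A+A^\star)/2$. For the $3N\times3N$ correlation matrices, $|\cdot|$ is the sum of the moduli of the entries. Unless otherwise stated, constants depend only on $N$, $\chi$, the $a_\lambda$ and the order $m$.

\section{Operators and symbols.}\label{s2}

\subsection{Fields and coherent states.}

Let $H$ be the space of $f\in L^2(\R^3,\R^3)$ with $k\cdot f(k)=0$ almost everywhere. We identify $X=(q,p)\in H^2$ with $q+ip\in H_\C$, and we set $X\cdot Y={\rm Re}\langle X,Y\rangle$ and $\chi_tX=e^{-it|k|}X$. As in \cite{ALN}, the Poisson bracket of the linear forms $f\cdot X$ and $g\cdot X$ is ${\rm Im}\langle f,g\rangle$.

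In the Fock space ${\cal F}_s(H_\C)$, let $\Omega$ be the vacuum, ${\cal N}$ the number operator and $\Phi_h(f)=\sqrt{h/2}\,(a(f)+a^\star(f))$ the selfadjoint Segal field (see \cite{RS}). The unitary operators $W_h(X)=e^{-i\Phi_h(iX)/h}$ preserve the domain of ${\cal N}^{1/2}$ and satisfy
\be\label{2.1}W_h(X)^\star\Phi_h(f)W_h(X)=\Phi_h(f)+f\cdot X.\ee
The coherent states are $\Psi_{X,h}=W_h(X)\Omega$. In the state $\Psi_{X,h}$, the field $\Phi_h(f)$ is Gaussian with mean $f\cdot X$ and variance $h|f|^2/2$. The Wick symbol of a bounded operator $A$ in ${\cal F}_s(H_\C)\otimes(\C^2)^{\otimes N}$ is the matrix function of $X$ with entries $\langle A(\Psi_{X,h}\otimes a),\Psi_{X,h}\otimes b\rangle$. It determines $A$.

\subsection{Classes of symbols.}

\begin{defi} Let $n$ be a continuous seminorm on a real Banach space $E$. The class $S(n)$ consists of the smooth maps $F:E\to{\cal L}((\C^2)^{\otimes N})$ for which there is $C$ such that, for all $p\geq0$ and $x,y_1,\dots,y_p\in E$,
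\be\label{2.2}|d^pF(x)(y_1,\dots,y_p)|\leq C\,n(y_1)\cdots n(y_p).\ee
\end{defi}

\begin{prop}\label{p2.2} If $F\in S(n)$, then (\ref{2.2}) holds with $C=\|F\|_\infty$. Hence $S(n)$ is a Banach space for the sup norm. Moreover, $F$ extends holomorphically to the complexification of $E$, with $|F(x+iy)|\leq\|F\|_\infty e^{n(y)}$.
\end{prop}

{\it Proof.} Bernstein's inequality (\cite{Bo}, Chapter 11) states that an entire function $f$ of exponential type at most $\theta$, bounded on $\R$, satisfies $\sup_\R|f'|\leq\theta\sup_\R|f|$. By (\ref{2.2}), it applies to
$$f(\tau)=\langle d^{p-1}F(x+\tau y_p)(y_1,\dots,y_{p-1})a,b\rangle$$
with $\theta=n(y_p)$. The first claim follows by induction on $p$. The Taylor series of $F$ defines the extension, and expanding at $x$ gives the bound. \fin

\subsection{Weyl quantization.}\label{s2.3}

Let $Q(X)=(AX)\cdot X$, where $A\geq0$ is of trace class in $H^2$. Then $S(Q^{1/2})$ is the matrix version of the class $S(H^2,Q)$ of \cite{Jag} and \cite{ALN2}. Let $(u_l)$ be an orthonormal basis of $H^2$. The Laplacian $\Delta F=\sum_ld^2F(u_l,u_l)$ is bounded in $S(Q^{1/2})$, the series converging in norm since $\sum Q(u_l)<\infty$. Taylor's formula gives
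\be\label{2.3}e^{\tau\Delta/2}F(X)=\lim_{n\to\infty}\int_{E_n}F(X+Y)\,d\mu_{E_n,\tau}(Y),\qquad\tau>0,\ee
where $E_n$ is spanned by $u_1,\dots,u_n$ and $\mu_{E_n,\tau}$ is the centered Gaussian measure with variance $\tau$. Thus $e^{\tau\Delta/2}$ is the heat operator of \cite{ALN2}, and it is invertible. We use two known facts about $F\in S(Q^{1/2})$.

(a) The operator $\Op(F)$ is bounded, and its Wick symbol is $e^{h\Delta/4}F$ (\cite{ALN2}, Sections 1 and 2.4).

(b) The anti-Wick operator of $F$ is the compression, by the Segal-Bargmann isometry, of the multiplication by the stochastic extension of $F$ (\cite{AJN2}, Section 2.1). Its norm is therefore at most $\|F\|_\infty$. Its Wick symbol is $e^{h\Delta/2}F$, because the squared modulus of the transform of $\Psi_{X,h}$ is the Cameron-Martin density of the translation by $X$, for the variance $h$.

Comparing Wick symbols, we obtain
\be\label{2.4}\|\Op(e^{h\Delta/4}F)\|\leq\|F\|_\infty.\ee

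\section{The spin-photon model.}\label{s3}

Let $\alpha=(\lambda,l)$ run over ${\cal I}=\{1,\dots,N\}\times\{1,2,3\}$, and let $\sigma_\alpha=\sigma_l^{[\lambda]}$ be the Pauli matrix $\sigma_l$ acting on the spin $\lambda$. With $(e_l)$ the canonical basis of $\R^3$, set
$$b_\alpha(s)(k)=\frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{i(s|k|-k\cdot a_\lambda)}\,\frac{k\wedge e_l}{|k|}.$$
The Hamiltonian is $H(h)=H_0+hH_{int}$, where $H_0=h\,{\rm d}\Gamma(|k|)\otimes I$, $H_{int}=H^{free}_{int}(0)$ and
$$H^{free}_{int}(s)=\sum_\alpha\big(\beta_l+\Phi_h(b_\alpha(s))\big)\otimes\sigma_\alpha.$$
Since $|k|^{-1/2}b_\alpha(s)\in L^2$, these fields are infinitesimally $H_0$-bounded and $H(h)$ is selfadjoint on the domain of $H_0$ (\cite{ALN}, Propositions 3.4 and 4.1; \cite{AJN2}, Section 1). For $f$ in this domain, $\psi(t)=\Ur(t)f$ solves
\be\label{3.1}i\psi'(t)=H^{free}_{int}(t)\psi(t).\ee

We call {\it path} an element $x=(x_\alpha)$ of ${\cal E}_t=L^1([0,t],\R^{3N})$. We write $x^\lambda(s)\in\R^3$ for its components at the spin $\lambda$, and $x(s)\cdot\sigma=\sum x_\alpha(s)\sigma_\alpha$. The norm is
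$$\|x\|=\int_0^t|x(s)\cdot\sigma|\,ds=\sum_\lambda\int_0^t|x^\lambda(s)|\,ds.$$
A point $X\in H^2$ defines the paths $y_X(s)=(b_\alpha(s)\cdot X)_\alpha$ and $x_X(s)=(\beta_l+b_\alpha(s)\cdot X)_\alpha$. Then
\be\label{3.2}H^{free}_{int}(s,X)=x_X(s)\cdot\sigma,\qquad V(s,X)=y_X(s)\cdot\sigma,\qquad n_t(X)=\|y_X\|.\ee
One has $n_t(X)^2\leq Q_t(X)$, where $Q_t(X)=3Nt\sum_\alpha\int_0^t|b_\alpha(s)\cdot X|^2ds$ is of trace class. Hence Section \ref{s2.3} applies to $S(n_t)$.

In polar coordinates, the two point function of the field is
$$\langle\Phi_h(b_\alpha(s))\Phi_h(b_{\alpha'}(s'))\Omega,\Omega\rangle=\frac h2\langle b_{\alpha'}(s'),b_\alpha(s)\rangle=h(R+D)_{\alpha\alpha'}(s-s'),$$
where
\be\label{3.3}R(u)=\int_0^\infty\cos(ur)J(r)\,dr,\qquad D(u)=-i\int_0^\infty\sin(ur)J(r)\,dr,\ee
$$J_{\alpha\alpha'}(r)=\frac{r^3|\chi(r)|^2}{2(2\pi)^3}\int_{S^2}\cos\big(r\theta\cdot(a_\lambda-a_{\lambda'})\big)(\delta_{ll'}-\theta_l\theta_{l'})\,d\theta.$$
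Thus $R$ is real and $D$ is purely imaginary. For $\lambda=\lambda'$, one has $J_{\alpha\alpha'}=\delta_{ll'}\nu$ and $D_{\alpha\alpha'}=-i\delta_{ll'}\varphi$, with
\be\label{3.4}\nu(r)=\frac{r^3|\chi(r)|^2}{6\pi^2},\qquad\varphi(u)=\int_0^\infty\sin(ur)\nu(r)\,dr.\ee
We fix a point $\omega>0$ at which $\nu$ attains its maximum on $[0,\infty)$, so that $\gamma=N\pi\nu(\omega)$.

The function $J$ is in the Schwartz class and $J(0)=J'(0)=J''(0)=0$. Integrations by parts give $R(u)=O(u^{-4})$ and $D(u)=O(u^{-5})$. We set
$$\kappa=\int_0^\infty|R(u)+D(u)|\,du,$$
which bounds both $\int_0^\infty|R|$ and $\int_0^\infty|D|$. If $|\chi(|k|)|^2$ is smooth on $\R^3$, the odd extension of $J|_{[0,\infty)}$ is in the Schwartz class, and so is $D$. For the two cutoffs mentioned after Theorem \ref{t1.3}, this extension is entire and rapidly decreasing in horizontal strips, so that $D$ decays exponentially. Finally, Fourier inversion gives
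\be\label{3.5}\int_\R\varphi(u)e^{-iur}du=-i\pi\,{\rm sgn}(r)\,\nu(|r|).\ee

\begin{prop}\label{p3.1} There is $K$ such that $n_t(Y)\leq K\min(t,\sqrt t)|Y|$. There is $c>0$ such that $\sup_{|Y|=1}n_t(Y)\geq c\sqrt t$ for large $t$.
\end{prop}

{\it Proof.} The bound by $Kt|Y|$ is clear. Since $r^2\int_{S^2}|b_\alpha(0)(r\theta)|^2d\theta=2\nu(r)$, the Plancherel formula in $r$ and the Cauchy-Schwarz inequality on $S^2$ give
$$\int_\R|\langle Y,b_\alpha(s)\rangle|^2ds\leq4\pi\nu(\omega)|Y|^2.$$
The bound by $K\sqrt t|Y|$ follows. For the lower bound, fix $\alpha$ and take $Y=\int_0^t\cos(\omega s)b_\alpha(s)ds$. Then $|Y|^2=\int_0^t\cos(\omega s)\,b_\alpha(s)\cdot Y\,ds\leq n_t(Y)$, so that $n_t(Y)/|Y|\geq|Y|$. By Fej\'er's theorem, as $t\to\infty$,
$$|Y|^2=2\int_0^\infty\nu(r)\Big|\int_0^t\cos(\omega s)e^{isr}ds\Big|^2dr\sim\pi\nu(\omega)t.$$
\fin

\begin{prop}\label{p3.2} The set $\{x_X:X\in H^2\}$ is dense in ${\cal E}_t$.
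\end{prop}

{\it Proof.} It suffices to show that a path $f\in L^2$ orthogonal to all the $y_X$ is zero. For such a path, $\sum_\alpha\int_0^tf_\alpha(s)b_\alpha(s)ds=0$. Set $v_\lambda(r)=\int_0^te^{isr}f^\lambda(s)ds\in\C^3$, and fix $r>0$ with $\chi(r)\neq0$. Then
$$\sum_\lambda e^{-ir\theta\cdot a_\lambda}\,\theta\wedge v_\lambda(r)=0,\qquad\theta\in S^2.$$
Choose orthonormal vectors $e,e'$ such that the numbers $e'\cdot a_\lambda$ are distinct. By analytic continuation along a great circle, the identity also holds for
$$\theta=\cosh\tau\,e+i\sinh\tau\,e'=\tfrac12\exp(\tau)(e+ie')+\tfrac12\exp(-\tau)(e-ie'),\qquad\tau\in\R.$$
The exponential factor then has modulus $\exp(r\sinh\tau\ e'\cdot a_\lambda)$. Suppose that the $v_\lambda(r)$ are not all zero, and take the nonzero one for which $e'\cdot a_\lambda$ is largest. Then $\theta\wedge v_\lambda(r)=O(\exp(\tau-c\sinh\tau))$ as $\tau\to+\infty$, with $c>0$. This forces $(e\pm ie')\wedge v_\lambda(r)=0$, hence $v_\lambda(r)=0$, a contradiction. The entire functions $v_\lambda$ thus vanish on an interval, and $f=0$. \fin

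\section{Series of pairings.}\label{s4}

For a path $x$, let $G(s,s')$ be the unitary propagator defined by $\partial_sG(s,s')=-i(x(s)\cdot\sigma)G(s,s')$ and $G(s',s')=I$. Let $\Xi=[0,t]\times{\cal I}$, with the product of the Lebesgue and counting measures. For points $\xi_l=(s_l,\alpha_l)$ with $s_1<\dots<s_n$, set
$$T[x](\xi_1,\dots,\xi_n)=(-i)^nG(t,s_n)\sigma_{\alpha_n}G(s_n,s_{n-1})\cdots\sigma_{\alpha_1}G(s_1,0).$$
We extend $T[x]$ to a symmetric function, defined almost everywhere on $\Xi^n$. It equals $G(t,0)$ for $n=0$, and $|T[x]|\leq1$. For $\xi\in\Xi^n$ and $y\in{\cal E}_t$, the Dyson expansion of each propagator gives
\be\label{4.1}T[x+y](\xi)=\sum_{p\geq0}\frac1{p!}\int_{\Xi^p}T[x](\xi,\eta_1,\dots,\eta_p)\,y(\eta_1)\cdots y(\eta_p)\,d\eta.\ee

We call {\it kernel} a complex function $\Lambda\in L^1(\Xi^2)$ such that $\Lambda((s,\alpha),(s',\alpha'))=0$ unless $s>s'$. A matrix function such as $D$ is identified with the kernel $D_{\alpha\alpha'}(s-s'){\bf1}_{s>s'}$. Thus $\|D\|_1\leq\kappa t$ and $\|R\|_1\leq\kappa t$. Set
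\be\label{4.2}F_{\Lambda,j}[x](\xi)=\frac1{j!}\int_{\Xi^{2j}}T[x](\xi,\eta_1,\eta_1',\dots,\eta_j,\eta_j')\prod_{l=1}^j\Lambda(\eta_l,\eta_l')\,d\eta\,d\eta',\qquad F_\Lambda=\sum_{j\geq0}F_{\Lambda,j}.\ee
When $\xi$ is omitted, it is the empty list. Ordering the times, one sees that $F_{\Lambda,j}[x]$ is also the sum, over all pairings of $\{1,\dots,2j\}$, of the integral over $s_1<\dots<s_{2j}$ of $T[x](\xi_1,\dots,\xi_{2j})$ multiplied by one factor $\Lambda(\xi_l,\xi_{l'})$ for each pair $l>l'$. The binomial formula gives
\be\label{4.3}F_{\Lambda+\Lambda'}[x]=\sum_{j\geq0}\frac1{j!}\int_{\Xi^{2j}}F_\Lambda[x](\eta_1,\eta_1',\dots,\eta_j,\eta_j')\prod_{l=1}^j\Lambda'(\eta_l,\eta_l')\,d\eta\,d\eta'.\ee
All these series converge absolutely. We set ${\cal M}_t(\Lambda)=\sup_{x\in{\cal E}_t}|F_\Lambda[x]|$.

\begin{prop}\label{p4.1} The functions $F_{\Lambda,j}$ and $F_\Lambda$ belong to the class $S(\|\cdot\|)$ on ${\cal E}_t$, and $\|F_{\Lambda,j}\|_\infty\leq\|\Lambda\|_1^j/j!$. For any two kernels,
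\be\label{4.4}\|F_{\Lambda+\Lambda'}-F_\Lambda\|_\infty\leq(e^{\|\Lambda'\|_1}-1)\,{\cal M}_t(\Lambda),\ee
\be\label{4.5}|\log{\cal M}_t(\Lambda+\Lambda')-\log{\cal M}_t(\Lambda)|\leq\|\Lambda'\|_1.\ee
\end{prop}

{\it Proof.} By (\ref{4.1}), the differential of order $p$ of $x\mapsto T[x](\xi)$ along $y_1,\dots,y_p$ is $\int T[x](\xi,\eta)\prod y_l(\eta_l)d\eta$. Summing first over the indices in ${\cal I}$, we bound it by $\prod\|y_l\|$. This proves the first claims, and also
$$d^pF_\Lambda[x](y_1,\dots,y_p)=\int_{\Xi^p}F_\Lambda[x](\eta)\prod y_l(\eta_l)\,d\eta.$$
By Proposition \ref{p2.2}, this is bounded by ${\cal M}_t(\Lambda)\prod\|y_l\|$. Take for $y_l$ the indicator function of $[s_l,s_l+\varepsilon]\times\{\alpha_l\}$ divided by $\varepsilon$, which has norm $1$. Lebesgue's differentiation theorem shows that $|F_\Lambda[x](\eta)|\leq{\cal M}_t(\Lambda)$ for almost every $\eta\in\Xi^p$. Inserting this in (\ref{4.3}) gives (\ref{4.4}). Hence ${\cal M}_t(\Lambda+\Lambda')\leq e^{\|\Lambda'\|_1}{\cal M}_t(\Lambda)$. Since ${\cal M}_t(0)=1$, all these suprema are positive, and exchanging $\Lambda$ with $\Lambda+\Lambda'$ gives (\ref{4.5}). \fin

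We write $F_\Lambda(X)=F_\Lambda[x_X]$. By (\ref{3.2}), this function of $X$ belongs to $S(n_t)$.

\begin{prop}\label{p4.2} For $\tau>0$, one has $e^{\tau\Delta/2}F_\Lambda=F_{\Lambda+2\tau R}$ on $H^2$.
\end{prop}

{\it Proof.} Expand $F_\Lambda[x_X+y_Y]$ by (\ref{4.1}) and integrate over $Y\in E_n$. The series is dominated by $e^{\|\Lambda\|_1+n_t(Y)}$, which is integrable. The variables $y_Y(\eta)$ are centered Gaussian, with covariance $c_n(\eta,\eta')=\tau\,\pi_nb_\alpha(s)\cdot\pi_nb_{\alpha'}(s')$, where $\pi_n$ is the orthogonal projection on $E_n$. The odd terms vanish. The term $p=2j$ is a sum over $(2j)!/(2^jj!)$ pairings, which give equal contributions by symmetry. Restricting each pair to $s>s'$ removes the factor $2^{-j}$. By (\ref{4.3}), the integral equals $F_{\Lambda+\Lambda_n}(X)$ with $\Lambda_n=c_n{\bf1}_{s>s'}$. By dominated convergence, $\Lambda_n\to2\tau R$ in $L^1$. We conclude with (\ref{2.3}) and (\ref{4.4}). \fin

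\section{Proof of Theorem \ref{t1.1}. (Convergence of the expansion.)}\label{s5}

\begin{prop}\label{p5.1} The Wick symbol of $\Ur(t)$ is $F_{h(R+D)}$. Moreover, the vectors $\Ur(t)(\Psi_{X,h}\otimes a)$ lie in the domain of ${\cal N}^{1/2}$ and solve (\ref{3.1}).
\end{prop}

{\it Proof.} Set
$$\phi(t)=\sum_{n\geq0}\int_{s_1<\dots<s_n}\Phi_h(b_{\alpha_n}(s_n))\cdots\Phi_h(b_{\alpha_1}(s_1))\Omega\otimes T[x_X](\xi_1,\dots,\xi_n)a\ d\xi.$$
The term of order $n$ contains at most $n$ photons, and its norm is at most $(C\sqrt h\,t)^n|a|/\sqrt{n!}$. The series therefore converges locally uniformly in the graph norm of ${\cal N}^{1/2}$, and it may be differentiated term by term. This gives $i\phi'=(H^{free}_{int}(t)+V(t,X))\phi$. By (\ref{2.1}), $\psi=W_h(X)\phi$ solves (\ref{3.1}), with $\psi(0)=\Psi_{X,h}\otimes a$.

Let $f$ be in the domain of $H_0$. Both $\psi(t)$ and $\Ur(t)f$ lie in the domains of the selfadjoint fields and solve (\ref{3.1}), so their scalar product is constant. Hence $\psi(t)=\Ur(t)\psi(0)$. The entries of the Wick symbol are thus $\langle\phi(t),\Omega\otimes b\rangle$. By Wick's theorem, these are the entries of the ordered form of $F_{h(R+D)}(X)$. \fin

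{\it Proof of $(i)$.} We check that $F_{D,j}(X)$ solves (\ref{1.2}). Differentiate (\ref{4.2}) in $t$. The later point of each of the $j$ pairs gives a boundary term, so that
$$\partial_tF_{D,j}=-iH^{free}_{int}(t,X)F_{D,j}-i\sum_{\alpha,\alpha'}\sigma_\alpha\int_0^tD_{\alpha\alpha'}(t-s)\,F_{D,j-1}[x_X]((s,\alpha'))\,ds.$$
The differential of $F_{D,j-1}$ at $X$ is
$$Y\mapsto\sum_{\alpha'}\int_0^tF_{D,j-1}[x_X]((s,\alpha'))\,b_{\alpha'}(s)\cdot Y\,ds,$$
and the Poisson bracket of $b_\alpha(t)\cdot X$ with $b_{\alpha'}(s)\cdot X$ is $2iD_{\alpha\alpha'}(t-s)$. The boundary term is therefore $-\frac12\{H^{free}_{int}(t,\cdot),F_{D,j-1}\}$. Thus $g_j=F_{D,j}$ and $U=F_{hD}$, and Proposition \ref{p4.1} gives the bounds.

{\it Proof of $(ii)$.} By Proposition \ref{p4.2}, the Wick symbol of $\Op(U)$ is $e^{h\Delta/4}F_{hD}=F_{h(R+D)}$. By Proposition \ref{p5.1}, it is that of $\Ur(t)$.

{\it Proof of $(iii)$.} For $z\in\C$, one has $F_{zD}=e^{h\Delta/4}F_{zD-hR}$. Hence $g_j=e^{h\Delta/4}\widetilde g_j$, where $\widetilde g_j$ is the coefficient of $z^j$ in $F_{zD-hR}$. Use (\ref{2.4}), and then (\ref{4.3}) with $\Lambda=-hR$ and $\Lambda'=zD$. This gives
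$$\|\Op(g_j)\|\leq\|\widetilde g_j\|_\infty\leq e^{\kappa ht}\frac{(\kappa t)^j}{j!}.$$
The series $\sum h^j\Op(g_j)$ converges in norm, and its sum has the Wick symbol of $\Ur(t)$. Summing over $j>m$ gives the estimate.

{\it Proof of $(iv)$.} This follows from Propositions \ref{p2.2} and \ref{p3.1}. \fin

When $\chi$ vanishes near $0$, the symbol of \cite{ALN} belongs to $S(Q_t^{1/2})$, by Proposition 5.5 of that paper. Its image by $e^{h\Delta/4}$ is the Wick symbol of $\Ur(t)$ (\cite{AJN1}, Theorem 7.1), so it equals $U$. Proposition 5.1 of \cite{ALN} shows that $n_t(f_{mn},0)$ and $n_t(0,f_{mn})$ are at most $t\varepsilon_{mn}(t)$, in the notation used there. Hence $S(n_t)\subset S_\infty^{mat}({\cal B},t\varepsilon(t))$.

\section{A time local equation for the symbol.}\label{s6}

In this section $x$ is any locally integrable path on $[0,\infty)$, and all estimates are uniform in $x$ and in time. We write $F_\Lambda(t)$ for $F_\Lambda[x]$ on $[0,t]$. We define the $A_j(t)$ by (\ref{1.6}) with $g_j=F_{D,j}(t)$, so that $A_0(t)=-ix(t)\cdot\sigma$. The kernels are continuous matrix functions $\Lambda(u)$ of $u\geq0$. A {\it weight} is a nondecreasing function $w\geq1$ such that $w(u+v)\leq w(u)w(v)$, and we set
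$$[\Lambda]_w=\max\Big(\sup_{u\geq0}w(u)|\Lambda(u)|,\ \int_0^\infty w(u)|\Lambda(u)|\,du\Big).$$

A pairing of $\{1,\dots,2j\}$ is {\it irreducible} if no set $\{1,\dots,l\}$ with $0<l<2j$ is a union of pairs. For $j\geq1$, let $\Sigma_{\Lambda,j}(t,s)$ be the sum, over the irreducible pairings and over $\alpha_1,\dots,\alpha_{2j}$, of
$$(-1)^j\int\sigma_{\alpha_{2j}}G(s_{2j},s_{2j-1})\cdots G(s_2,s_1)\sigma_{\alpha_1}\prod_{{\rm pairs}\ l>l'}\Lambda_{\alpha_l\alpha_{l'}}(s_l-s_{l'})\,ds_2\cdots ds_{2j-1},$$
where $s=s_1<s_2<\dots<s_{2j}=t$. Every pairing splits uniquely into a pairing of an initial segment followed by an irreducible one. Hence
\be\label{6.1}F_{\Lambda,j}(t)=\sum_{l=1}^j\iint_{0<s<r<t}G(t,r)\Sigma_{\Lambda,l}(r,s)F_{\Lambda,j-l}(s)\,ds\,dr,\qquad j\geq1.\ee

\begin{prop}\label{p6.1} i) For every weight $w$, with $u=t-s$,
\be\label{6.2}|\Sigma_{\Lambda,j}(t,s)|\leq\frac{[\Lambda]_w^j\,(1+u)^{j-1}}{(j-1)!\,w(u)}.\ee
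ii) Let $w(u)=(1+u)^pe^{4\delta u}$ with $p\geq3$ and $0<\delta\leq1$, and suppose that $[\Lambda]_w\leq\delta$. Then $F_\Lambda(t)$ is invertible for all $t\geq0$, and $F_\Lambda'=(A_0+B)F_\Lambda$ with $|B(t)|\leq3\delta$. Here
\be\label{6.3}B(t)=\sum_{j\geq1}\int_0^t\Sigma_{\Lambda,j}(t,s)P(s,t)\,ds,\qquad P(s,t)=F_\Lambda(s)F_\Lambda(t)^{-1}.\ee
\end{prop}

{\it Proof.} i) The time intervals spanned by the pairs of an irreducible pairing cover $[s,t]$. Thus $w(u)\leq\prod w(s_l-s_{l'})$. We may therefore bound $w(u)|\Sigma_{\Lambda,j}|$ by the sum over all pairings, with the scalar factors $w|\Lambda|$. The pairings in which $1$ is paired with $2j$ contribute at most $[\Lambda]_w^ju^{j-1}/(j-1)!$. The others occur only for $j\geq2$. Integrating separately over the partners of $1$ and of $2j$, we see that they contribute at most $[\Lambda]_w^ju^{j-2}/(j-2)!$. The sum is bounded by $[\Lambda]_w^j(1+u)^{j-1}/(j-1)!$.

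ii) By i), $\sum_j|\Sigma_{\Lambda,j}(t,s)|\leq e\delta\,e^{-3\delta u}(1+u)^{-3}$. As long as $F_\Lambda$ is invertible, (\ref{6.3}) defines a continuous function with $B(0)=0$, and (\ref{6.1}) gives $F_\Lambda'=(A_0+B)F_\Lambda$. Let $[0,t_*)$ be the largest interval of this form on which $F_\Lambda$ is invertible and $|B|\leq3\delta$. Since $A_0$ is skew-adjoint, $|P(s,t)|\leq e^{3\delta(t-s)}$ for $s\leq t<t_*$. Consequently
$$|B(t)|\leq e\delta\int_0^\infty(1+u)^{-3}du<2\delta,\qquad|F_\Lambda(t)^{-1}|\leq e^{3\delta t}.$$
If $t_*$ were finite, invertibility and the bound $|B|\leq3\delta$ would persist beyond $t_*$. Hence $t_*=\infty$. \fin

In general $D$ decays only polynomially, and we truncate it. Suppose that $D(u)=O(u^{-m-4})$ with $m\geq1$. Set $w_0(u)=(1+u)^{m+2}$ and $\delta=(1+e[D]_{w_0})h$, with $h$ so small that $\delta\leq1$. Choose a continuous function $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set $D_h(u)=\zeta(4\delta u)D(u)$. As kernels on $[0,t]$,
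\be\label{6.4}\|hD-hD_h\|_1\leq Ch^{m+4}t.\ee

\begin{prop}\label{p6.2} The functions $A_1,\dots,A_m$ are bounded. For small $h$, the matrix $F_{hD_h}(t)$ is invertible and satisfies, on $[0,\infty)$,
\be\label{6.5}F_{hD_h}'=\Big(\sum_{j=0}^mh^jA_j+O(h^{m+1})\Big)F_{hD_h}.\ee
\end{prop}

{\it Proof. First step.} Let $P_j(s,t)$ be the coefficients of the formal series $(\sum h^jg_j(s))(\sum h^jg_j(t))^{-1}$. Then $P_0=G(s,t)$. For $j\geq1$, (\ref{6.1}) and (\ref{1.6}) give
\be\label{6.6}A_j(t)=\sum_{l=1}^j\int_0^t\Sigma_{D,l}(t,s)P_{j-l}(s,t)\,ds,\qquad P_j(s,t)=-\sum_{l=1}^j\int_s^tG(s,r)A_l(r)P_{j-l}(r,t)\,dr.\ee
Use (\ref{6.2}) with the weight $w_0$. By induction on $j\leq m$, the function $A_j$ is bounded and $P_j=O((1+u)^j)$, where $u=t-s$. Indeed, the first integrand is $O((1+u)^{j-m-3})$.

{\it Second step.} Let $w=w_0e^{4\delta u}$. Since $e^{4\delta u}\leq e$ on the support of $D_h$, one has $[hD_h]_w\leq\delta$. Proposition \ref{p6.1} thus applies to $\Lambda=hD_h$. We prove by induction on $p\leq m$ that
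\be\label{6.7}B=\sum_{1\leq j\leq p}h^jA_j+O(h^{p+1}).\ee
For $p=0$, this is the bound $|B|\leq3\delta$. Assume it for all indices smaller than $p$. We have $|P|\leq e^{3\delta u}$ and
$$P(s,t)=G(s,t)-\int_s^tG(s,r)B(r)P(r,t)\,dr.$$
Comparing with (\ref{6.6}), an induction on $q$ gives
\be\label{6.8}P=\sum_{j<q}h^jP_j+O\big(h^q(1+u)^qe^{3\delta u}\big),\qquad0\leq q\leq p.\ee
In the term of (\ref{6.3}) containing $\Sigma_{hD_h,l}=h^l\Sigma_{D_h,l}$ with $l\leq p$, insert (\ref{6.8}) with $q=p+1-l$. By (\ref{6.2}), the error in the integrand is $O(h^{p+1}(1+u)^{p-m-2})$. The sum of the terms $l>p$ obeys the same bound, because
$$\sum_{l>p}\frac{\delta^l(1+u)^{l-1}}{(l-1)!}\leq\delta^{p+1}(1+u)^pe^{\delta(1+u)}.$$
These errors integrate to $O(h^{p+1})$. Finally, $\Sigma_{D_h,l}=\Sigma_{D,l}$ for $u\leq1/(8\delta)$. Replacing $D_h$ by $D$ in the remaining terms of total order $j\leq p$ thus costs at most
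$$Ch^j\int_{1/(8\delta)}^\infty(1+u)^{j-m-3}du=O(h^{m+2}).$$
By (\ref{6.6}), this proves (\ref{6.7}). \fin

\section{Proof of Theorem \ref{t1.2}. (Growth of the symbol.)}\label{s7}

We first compute the selfadjoint part of $A_1$. The propagator $G$ is a tensor product of one spin propagators. Hence
$$\widehat\sigma_\alpha(s):=G(0,s)\sigma_\alpha G(s,0)=\rho_l^\lambda(s)\cdot\sigma^{[\lambda]},$$
where $(\rho_1^\lambda(s),\rho_2^\lambda(s),\rho_3^\lambda(s))$ is an orthonormal basis of $\R^3$. By (\ref{6.6}),
\be\label{7.1}\widehat A_1(s):=G(0,s)A_1(s)G(s,0)=-\sum_{\alpha,\alpha'}\int_0^sD_{\alpha\alpha'}(s-r)\,\widehat\sigma_\alpha(s)\widehat\sigma_{\alpha'}(r)\,dr.\ee
Since $D$ is purely imaginary, ${\rm Re}\widehat A_1$ involves only the commutators $[\widehat\sigma_\alpha(s),\widehat\sigma_{\alpha'}(r)]$. These vanish for $\lambda\neq\lambda'$. Using $[a\cdot\sigma,b\cdot\sigma]=2i(a\wedge b)\cdot\sigma$ and (\ref{3.4}), we find
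\be\label{7.2}{\rm Re}\widehat A_1(s)=-\sum_{\lambda,l}\int_0^s\varphi(s-r)\,\big(\rho_l^\lambda(s)\wedge\rho_l^\lambda(r)\big)\cdot\sigma^{[\lambda]}\,dr.\ee

\begin{prop}\label{p7.1} Let $0<h\leq1$, and let $F$ solve $F'=(A_0+hA_1+E)F$, $F(0)=I$, where $|E(s)|\leq C_0h^2$. There is $C$, depending on $C_0$ but not on the path, such that for $0\leq t_0\leq t_1$ and $\tau=t_1-t_0$,
$$|F(t_1)F(t_0)^{-1}|\leq\exp\big(\gamma h\tau+C(h+h^2\tau)\big).$$
\end{prop}

{\it Proof.} Let $\psi(s)=G(0,s)F(s)a$ with $a\neq0$, so that $\psi'=(h\widehat A_1+O(h^2))\psi$. The vectors
$$v^\lambda(s)=\langle\sigma^{[\lambda]}\psi(s),\psi(s)\rangle/|\psi(s)|^2\in\R^3$$
satisfy $|v^\lambda|\leq1$ and $(v^\lambda)'=O(h)$. We integrate $(\log|\psi|)'$ using (\ref{7.2}). Since $\int|u\varphi(u)|du<\infty$, the region $r<t_0$ contributes $O(h)$. Therefore
$$\log\frac{|\psi(t_1)|}{|\psi(t_0)|}=h\sum_\lambda I_\lambda+O(h+h^2\tau),$$
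where, dropping the index $\lambda$ on the right,
$$I_\lambda=-\sum_l\iint_{t_0<r<s<t_1}\varphi(s-r)\det\big(\rho_l(s),\rho_l(r),v(s)\big)\,dr\,ds.$$
As $\varphi$ is odd, exchanging $r$ and $s$ in the integrand only replaces $v(s)$ by $v(r)$. We may thus replace the integral by half of the integral over $[t_0,t_1]^2$, with an error $O(h\tau)$. Set
$$f_l=v\wedge\rho_l,\qquad\widetilde f_l=\rho_l-(v\cdot\rho_l)v.$$
Since $f_l(s)$ is orthogonal to $v(s)$,
$$\det\big(\rho_l(s),\rho_l(r),v(s)\big)=f_l(s)\cdot\rho_l(r)=f_l(s)\cdot\widetilde f_l(r)+O(h|s-r|).$$
Hence
$$I_\lambda=-\frac12\sum_l\iint_{[t_0,t_1]^2}\varphi(s-r)\,f_l(s)\cdot\widetilde f_l(r)\,dr\,ds+O(h\tau).$$
By (\ref{3.5}), the convolution by $\varphi$ has norm $\pi\nu(\omega)$ in $L^2(\R)$. Moreover, since $(\rho_l)$ is an orthonormal basis,
$$\sum_l\big(|f_l|^2+|\widetilde f_l|^2\big)=2|v|^2+\big(3-2|v|^2+|v|^4\big)\leq4.$$
It follows that
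$$|I_\lambda|\leq\frac{\pi\nu(\omega)}4\int_{t_0}^{t_1}\sum_l\big(|f_l|^2+|\widetilde f_l|^2\big)ds+O(h\tau)\leq\pi\nu(\omega)\tau+O(h\tau).$$
We conclude by summing over $\lambda$, since $\gamma=N\pi\nu(\omega)$. \fin

The next proposition shows that a constant field with Larmor frequency $\omega$ attains this rate.

\begin{prop}\label{p7.2} Let $x^\lambda(s)=(0,0,\omega/2)$ for all $\lambda$ and $s$, and let $F$ be as in Proposition \ref{p7.1}. For small $h$ and all $t\geq0$,
$$|F(t)|\geq\exp\big(\gamma ht-C(h+h^2t)\big).$$
\end{prop}

{\it Proof.} Here $A_0=-iH_\omega$, with $H_\omega=\frac\omega2\sum_\lambda\sigma_3^{[\lambda]}$. By (\ref{7.1}), $A_1(s)=L+O((1+s)^{-4})$, where
$$L=-\sum_{\alpha,\alpha'}\int_0^\infty D_{\alpha\alpha'}(u)\,\sigma_\alpha e^{-iuH_\omega}\sigma_{\alpha'}e^{iuH_\omega}\,du.$$
The moving basis is $\rho_1=(\cos\omega s,-\sin\omega s,0)$, $\rho_2=(\sin\omega s,\cos\omega s,0)$, $\rho_3=e_3$. Thus $\sum_l\rho_l(s)\wedge\rho_l(r)=2\sin(\omega(s-r))e_3$, and (\ref{7.2}) and (\ref{3.5}) give
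\be\label{7.3}{\rm Re}L=-\pi\nu(\omega)\sum_\lambda\sigma_3^{[\lambda]}.\ee
Let $L^\sharp=\sum\Pi L\Pi$, the sum running over the spectral projections of $H_\omega$. Then ${\rm Re}L^\sharp={\rm Re}L$, and $L-L^\sharp=i[H_\omega,Z]$ for some matrix $Z$. Let $a_-$ be the unit vector with all spins down, and set $\psi(s)=(I+hZ)^{-1}F(s)(I+hZ)a_-$. Then $\psi(0)=a_-$ and
$$\psi'=(-iH_\omega+hL^\sharp+\widetilde E)\psi,\qquad|\widetilde E(s)|\leq\varepsilon(s):=Ch\big(h+(1+s)^{-4}\big).$$
The vector $a_-$ spans an eigenspace of $H_\omega$, so $-iH_\omega+hL^\sharp$ preserves $\C a_-$ and $a_-^\perp$. By (\ref{7.3}), its selfadjoint part equals $\gamma h$ on the first space and is at most $(\gamma-\gamma_1)h$ on the second, where $\gamma_1=2\gamma/N>0$. Let $\psi_1$ and $\psi_2$ be the components of $\psi$ in these spaces. As long as $\psi_1\neq0$, the ratio $q=|\psi_2|/|\psi_1|$ satisfies, almost everywhere,
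$$(\log|\psi_1|)'\geq\gamma h-\varepsilon(1+q),\qquad q'\leq-\gamma_1hq+\varepsilon(1+q)^2.$$
Since $q(0)=0$, as long as $q\leq1$ we get
$$q(t)\leq4\int_0^te^{-\gamma_1h(t-s)}\varepsilon(s)\,ds\leq Ch,\qquad\log|\psi_1(t)|\geq\gamma ht-2\int_0^t\varepsilon(s)\,ds.$$
For small $h$, both bounds therefore hold for all $t$. We conclude with $|F(t)|\geq(1-Ch)|\psi(t)|$. \fin

{\it Proof of Theorem \ref{t1.2} $(i)$.} By Proposition \ref{p3.2} and the continuity of $F_{hD}$ on ${\cal E}_t$, we have $M(h,t)={\cal M}_t(hD)$. Proposition \ref{p6.2} always applies with $m=1$. For $h\leq h_0$ small enough, Propositions \ref{p7.1} and \ref{p7.2} then give
$$|\log{\cal M}_t(hD_h)-\gamma ht|\leq C(h+h^2t).$$
By (\ref{4.5}) and (\ref{6.4}), the same holds for ${\cal M}_t(hD)$. For $h\geq h_0$, (\ref{4.5}) with $\Lambda=0$ gives $|\log M(h,t)|\leq\kappa ht$, and (\ref{1.5}) holds with $C=(\kappa+\gamma)/h_0$.

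{\it Proof of Theorem \ref{t1.2} $(ii)$.} The last claim is in Proposition \ref{p3.1}. If $U\in S(n)$, then $|dU(t,X,h)Y|\leq M(h,t)n(Y)$ by Proposition \ref{p2.2}. Letting $h\to0$ gives $|dg_0(t,X)Y|\leq n(Y)$. By (\ref{4.1}) and Proposition \ref{p3.2}, it remains to prove that, for every path $y$,
\be\label{7.4}\sup_{x\in{\cal E}_t}\Big|\int_0^tG(0,s)\,(y(s)\cdot\sigma)\,G(s,0)\,ds\Big|=\|y\|.\ee
The left hand side is a seminorm bounded by $\|y\|$. By density, we may assume that each $y^\lambda$ is a smooth curve in $\R^3\setminus\{0\}$. Set $v^\lambda=y^\lambda/|y^\lambda|$ and choose $x^\lambda=\frac12v^\lambda\wedge(v^\lambda)'$. Then $(v^\lambda)'=2x^\lambda\wedge v^\lambda$, which means that $G(0,s)(v^\lambda(s)\cdot\sigma^{[\lambda]})G(s,0)$ is constant. The integral in (\ref{7.4}) equals $\sum_\lambda(\int_0^t|y^\lambda|)\,v^\lambda(0)\cdot\sigma^{[\lambda]}$, whose norm is $\|y\|$. \fin

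\section{Proof of Theorem \ref{t1.3}. (Expansion of the generator.)}\label{s8}

$(i)$ The $A_j$ with $1\leq j\leq m$ are bounded by Proposition \ref{p6.2}. Let $F=F_{hD_h}$. By (\ref{6.5}), Proposition \ref{p7.1} applies to $F$ and to $U^{[m]}$. Duhamel's formula then gives
$$|F(t)-U^{[m]}(t)|\leq Ch^{m+1}\int_0^t|F(t)F(s)^{-1}|\,|U^{[m]}(s)|\,ds\leq Ch^{m+1}t\,e^{\gamma ht+Ch^2t}.$$
The same proposition gives ${\cal M}_t(hD_h)\leq Ce^{\gamma ht+Ch^2t}$. By (\ref{4.4}) and (\ref{6.4}),
$$|U(t)-F(t)|\leq Ch^{m+4}t\,e^{\gamma ht+Ch^2t}.$$
Adding the two estimates proves $(i)$.

$(ii)$ Choose $\delta\in(0,1]$ so small that $[D]_w<\infty$ for $w(u)=(1+u)^3e^{4\delta u}$, and choose $h_0>0$ with $h_0[D]_w\leq\delta$. Proposition \ref{p6.1} applies to $\Lambda=hD$ for all complex $h$ with $|h|\leq h_0$. Thus $U$ is invertible, and $B=(\partial_tU)U^{-1}-A_0$ is holomorphic in $h$ and bounded by $3\delta$, for all $t$ and $X$. Its Taylor coefficients are the $A_j$, $j\geq1$. Cauchy's inequalities give $|A_j|\leq3\delta h_0^{-j}$. \fin

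\section{Proof of Theorem \ref{t1.4}. (Transition amplitudes.)}\label{s9}

We use a complex translation, in the manner of Combes and Thomas \cite{CT}. Fix $Z\in H^2$, and set $U_z(t)=W_h(zZ)^\star\Ur(t)W_h(zZ)$ for $z\in\R$. Weyl translations map coherent states to coherent states, up to a phase. By Proposition \ref{p5.1} and (\ref{2.1}), on the total set of vectors $\Psi_{X,h}\otimes a$ one has
$$i\partial_tU_z=\big(H^{free}_{int}(t)+zV(t,Z)\big)U_z.$$
Take the scalar product with $\Ur(t)(\Psi_{X',h}\otimes b)$ and integrate in time. We obtain
$$\Ur(t)^\star U_z(t)=I-iz\int_0^t\Ur(s)^\star V(s,Z)U_z(s)\,ds.$$
Iterating this equation shows that $z\mapsto U_z(t)$ extends to an entire function, with $\|U_z(t)\|\leq e^{|z|n_t(Z)}$.

Set $Y'=\chi_{-t}Y$, $\phi=\Psi_{X,h}\otimes a$, $\phi'=\Psi_{Y',h}\otimes b$ and $f=iZ\in H_\C$. Since $e^{i\frac thH_0}(\Psi_{Y,h}\otimes b)=\phi'$, the amplitude to be estimated is $\langle\Ur(t)\phi,\phi'\rangle$. For real $z$,
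$$\langle\Ur(t)\phi,\phi'\rangle=\langle U_z(t)e^{iz\Phi_h(f)/h}\phi,\ e^{i\bar z\Phi_h(f)/h}\phi'\rangle.$$
The right hand side is entire, because $\Phi_h(f)$ is Gaussian in coherent states. We may therefore take $z=-i$. Since $\|e^{\pm\Phi_h(f)/h}\Psi_{X,h}\|=e^{\pm f\cdot X/h+|f|^2/2h}$, we get
$$|\langle\Ur(t)\phi,\phi'\rangle|\leq\exp\Big(K_t|f|+\frac{f\cdot(X-Y')+|f|^2}h\Big).$$
Let $d=|X-Y'|=|\chi_tX-Y|$. Choosing $f$ in the direction of $Y'-X$, with $|f|=(d-hK_t)_+/2$, gives the result. \fin

\begin{thebibliography}{99}
\bibitem{AgN} J. Agerskov, F. Nathan, {\it Markovian quantum master equations are exponentially accurate in the weak coupling regime}, arXiv:2603.04504.
\bibitem{AJN1} L. Amour, L. Jager, J. Nourrigat, {\it On bounded pseudodifferential operators in Wiener spaces}, J. Funct. Anal. 269 (2015), 2747--2812.
\bibitem{AJN2} L. Amour, L. Jager, J. Nourrigat, {\it Infinite dimensional semiclassical analysis and applications to a model in NMR}, arXiv:1705.07097.
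\bibitem{ALN} L. Amour, R. Lascar, J. Nourrigat, {\it Weyl calculus in QED I. The unitary group}, J. Math. Phys. 58 (2017), arXiv:1510.05293.
\bibitem{ALN2} L. Amour, R. Lascar, J. Nourrigat, {\it Weyl calculus in Wiener spaces and in QED}, arXiv:1610.06379.
\bibitem{AN} L. Amour, J. Nourrigat, {\it Hamiltonian systems and semiclassical dynamics for interacting spins in QED}, arXiv:1512.08429.
\bibitem{Bo} R. P. Boas, {\it Entire functions}, Academic Press, 1954.
\bibitem{CT} J.-M. Combes, L. Thomas, {\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{CFM} M. Correggi, M. Falconi, M. Merkli, {\it Quasi-classical spin-boson models}, arXiv:2209.06477.
\bibitem{Dav} E. B. Davies, {\it Markovian master equations}, Comm. Math. Phys. 39 (1974), 91--110.
\bibitem{DFP} W. De Roeck, J. Fr\"ohlich, A. Pizzo, {\it Quantum Brownian motion in a simple model system}, Comm. Math. Phys. 293 (2010), 361--398.
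\bibitem{Jag} L. Jager, {\it Stochastic extensions of symbols in Wiener spaces and heat operator}, arXiv:1607.02253.
\bibitem{LL} K. Liu, J. Lu, {\it Error bounds for open quantum systems with harmonic bosonic bath}, arXiv:2408.04009.
\bibitem{Mal} J. Malartre, {\it An Egorov-type theorem for analytic Wick observables in quantum field theory}, arXiv:2610.39806.
\bibitem{MSHP} F. Mascherpa, A. Smirne, S. F. Huelga, M. B. Plenio, {\it Open systems with error bounds: spin-boson model with spectral density variations}, Phys. Rev. Lett. 118 (2017), 100401.
\bibitem{PO} L. I. Plimak, M. K. Olsen, {\it Quantum-field-theoretical approach to phase-space techniques: symmetric Wick theorem and multitime Wigner representation}, arXiv:1307.3078.
\bibitem{RS} M. Reed, B. Simon, {\it Methods of modern mathematical physics II}, Academic Press, 1975.
\bibitem{vK} N. G. van Kampen, {\it A cumulant expansion for stochastic linear differential equations I}, Physica 74 (1974), 215--238.
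\end{thebibliography}

\end{document}
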